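\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{\bf Dominated arms in finite-horizon Bernoulli bandits: counterexamples and the sharp cost of monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bayesian bandits with $k$ independent Bernoulli arms and a finite horizon $n$. For $k=2$, a theorem of Berry [1972] shows that it is never necessary to play an arm whose posterior is dominated by that of the other arm. We prove that this fails for every $k\geq 3$, and that the worst-case cost of never playing an arm dominated in the likelihood ratio order has exact order $\sqrt n$. For large $k$, the failure occurs even if all arms share one three-point prior: the only optimal arm can have fewer successes and more failures than another arm.
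\end{abstract}

\section{Introduction and framework}

\subsection{Overview}\label{ss:ovw}

An experimenter has $k$ coins, or \textit{arms}, whose unknown success probabilities are independent under the prior. She makes $n$ tosses, chooses each coin in the light of the previous outcomes, and wants to maximize the expected number of successes. This problem goes back to Thompson [1933], Robbins [1952] and Bradt, Johnson and Karlin [1956]. Dynamic programming solves it in principle, but the number of states grows quickly with $k$, so that rules excluding an arm by inspection are of particular interest. See Berry and Fristedt [1985] and Jacko [2019] for surveys.

The simplest such rule is \textit{monotonicity}: of two arms with the same prior, one may disregard the arm with fewer successes and more failures. More generally, one may disregard an arm whose posterior lies below another one in the likelihood ratio order. Berry [1972] established monotonicity for two arms; see also Berry and Fristedt [1985, Section 4.3].

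For an infinite horizon with geometric discounting, the rule holds for any number of arms. Indeed, by Gittins and Jones [1974], it is optimal to play an arm with the largest index, and the index is monotone in the posterior. Further comparisons of indices are given in Gittins and Wang [1992].

For a finite horizon there is no index theorem (Berry and Fristedt [1985, Chapter 6]). Feldman [1962] and Rodman [1978] proved that the myopic rule is optimal in a model with dependent arms, exactly one of which is good. Yu [2011] obtained monotonicity properties of the optimal \textit{value} as a function of the priors, but these do not identify the optimal \textit{arm}. To our knowledge, the following question has remained without an answer:
\begin{align*}
\hbox{{\bf Problem A:}} \quad & \hbox{{\sl Does a finite-horizon bandit with $k\geq3$ independent Bernoulli arms}}\\
& \hbox{{\sl always have an optimal strategy that never plays a dominated arm?}}
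\end{align*}

\noindent We prove that the answer is negative for every $k\geq 3$. Moreover, avoiding dominated arms can cost a constant multiple of $\sqrt n$ successes, and this order is sharp. The conclusion does not follow from the absence of an index theorem: it concerns all strategies that avoid dominated arms, in whatever way they use the horizon and the joint state. With many arms, we also obtain a counterexample in which all arms have a common prior. These statements are collected in Theorem \ref{t:main}.

The construction exploits the fact that the best use of one project may depend on the alternatives to it, a phenomenon familiar from Whittle [1980]. In our examples, a few pulls of the dominated arm reveal whether it will be useful later. This information decides whether another arm is worth exploring, and the horizon prevents that decision from being postponed. The change-of-measure argument in Section \ref{ss:three} is of the type introduced by Lai and Robbins [1985]; see also Garivier, M\'enard and Stoltz [2019]. The upper bound in Section \ref{ss:upper} combines a reservation value, as in Weitzman [1979], with the Bayesian analysis of optimistic rules in Russo and Van Roy [2014].

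\subsection{Bandits and strategies}\label{ss:bandits}

Let $\mathbf F=(F_1,\ldots,F_k)$ be probability measures on $[0,1]$, and let $\theta_i\sim F_i$ be independent. Given these parameters, the outcomes $\xi_{i,j}$, $i\leq k$, $j\geq1$, are independent, and $\xi_{i,j}$ is Bernoulli with mean $\theta_i$. The $j$th pull of arm $i$ returns $\xi_{i,j}$. A \textit{strategy} $\sigma$ selects the arm $a_t$ to be pulled at time $t$ as a function of the past, possibly using independent randomization. We set
\[
V_n(\mathbf F,\sigma):=\E\sum_{t=1}^n\theta_{a_t},\qquad V_n(\mathbf F):=\max_\sigma V_n(\mathbf F,\sigma).
\]
An arm is \textit{optimal} for $(\mathbf F,n)$ if some maximizing strategy begins with it.

An arm with prior $\mu$ and \textit{record} $(s,f)$, that is, $s$ successes and $f$ failures, has posterior
\[
\mu^{s,f}({\rm d}\theta)\propto \theta^s(1-\theta)^f\mu({\rm d}\theta).
\]
The parameters remain independent given any history. By backward induction, a strategy is optimal if it always pulls an arm that is optimal for the current posteriors and the remaining horizon.

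\begin{remark}\label{r:cont}{\rm For fixed $n$, the best value attainable with a prescribed first pull is a maximum of finitely many polynomials in the moments of the $F_i$. Therefore, the property that a given arm is the \textit{only} optimal arm persists under small perturbations of $\mathbf F$ in the weak topology.}
\end{remark}

\subsection{Domination and a result by Berry}\label{ss:dom}

We write $F\geq_{\rm lr}G$ if $F$ and $G$ have densities $u$ and $v$, with respect to a common measure, such that $u(y)v(x)\geq u(x)v(y)$ whenever $x<y$. This implies that $F$ is stochastically larger than $G$. Note that $\mu^{s,f}\geq_{\rm lr}\mu^{s',f'}$ if $s\geq s'$ and $f\leq f'$.

\begin{definition}{\rm An arm with posterior $G$ is \textit{dominated} if another arm has a posterior $F\neq G$ with $F\geq_{\rm lr}G$. A strategy is \textit{monotone} if, almost surely, it never pulls an arm that is dominated at the time of the pull. The \textit{cost of monotonicity} is
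\[
\Delta_k(n):=\sup_{F_1,\ldots,F_k}\Big\{V_n(\mathbf F)-\sup_{\sigma\ \rm monotone}V_n(\mathbf F,\sigma)\Big\}.
\]}
\end{definition}

The two-armed result reads as follows. It is recalled for comparison and is not used in the proofs.

\begin{theorem}[Berry, 1972; Berry and Fristedt, 1985]\label{t:berry}
If $k=2$ and $F_1\geq_{\rm lr}F_2$, then arm $1$ is optimal for every horizon. In particular, $\Delta_2(n)=0$ for all $n$.
\end{theorem}

\subsection{Plan}

Section \ref{s:main} introduces the examples and states the main result. Section \ref{s:tools} gives a criterion for a dominated arm to be the only optimal one. Section \ref{s:proof} applies it to two families of priors and proves the upper bound on $\Delta_k(n)$.

\section{A class of bandits with a possibly defective arm}\label{s:main}

Fix a small $\varepsilon>0$, to be specified in Section \ref{ss:frame}. For a large horizon $n$, put
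\[
\eta:=\frac{\varepsilon}{\sqrt n},\qquad m:=\frac12-\eta,\qquad h:=\frac12+\eta,\qquad \kappa:=\frac hm,\qquad J:=\Big\lceil\frac{\sqrt n}{200}\Big\rceil .
\]
Let $G_q:=(1-q)\delta_m+q\delta_h$, $q(s):=\kappa^s/(1+\kappa^s)$ and $p:=q(-J)$. We consider bandits whose first two priors are
\begin{equation}\label{e:priors}
F_1=G_{1/2},\qquad F_2=\tfrac12\delta_0+\tfrac12G_p .
\end{equation}
Thus arm $2$ is defective with probability $1/2$, and otherwise is a slightly less promising version of arm $1$. Arms $3,\ldots,k$ are called \textit{outside arms}. Their priors will always be supported in $[0,h]$.

After $j$ pulls, arm $1$ has posterior $G_{q(S_j)}$, where $S_j:=\sum_{i\leq j}(2\xi_{1,i}-1)$. The density of $G_q$ with respect to $F_2$ takes the values $0$, $2(1-q)/(1-p)$ and $2q/p$ at $0$, $m$ and $h$. Hence, before its first pull, arm $2$ is dominated whenever the current value of $S$ is at least $-J$.

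\begin{theorem}\label{t:main}
\begin{itemize}
\item[\bf (I)] There are absolute constants $c>0$ and $n_0$ such that, for all $k\geq3$ and $n\geq n_0$,
\[
c\sqrt n\leq\Delta_k(n)\leq 7k\sqrt n .
\]
\item[\bf (II)] For every $k\geq3$ there are a horizon, a three-point prior $\mu$, an integer $f\geq1$ and priors $F_3,\ldots,F_k$ such that arm $2$ is the only optimal arm for $(\mu^{1,0},\mu^{0,f},F_3,\ldots,F_k)$.
\item[\bf (III)] For every sufficiently large $k$ there are a horizon, a three-point prior $\mu$ on $(0,1)$ and records $(s_i,f_i)$, $i\leq k$, with
\begin{equation}\label{e:records}
s_1>s_2,\qquad f_1<f_2,\qquad s_1+f_1\leq s_2+f_2,
\end{equation}
such that arm $2$ is the only optimal arm for $(\mu^{s_1,f_1},\ldots,\mu^{s_k,f_k})$.
\end{itemize}
\end{theorem}

In Part (II), the first two arms have the same prior, the first has only succeeded and the second has only failed. The lower bound in Part (I) applies in particular to every rule that maximizes an index strictly increasing in the likelihood ratio order, even if the index depends on the remaining horizon.

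\begin{remark}{\rm Berry [1972] conjectured that, of two arms with a common prior, one with a posterior mean at least as large and with no more observations is optimal. Yu [2011] lists this as open for Beta priors. By (\ref{e:records}), the corresponding comparison fails in the presence of further arms. We do not settle the two-armed conjecture.}
\end{remark}

\begin{remark}{\rm By Remark \ref{r:cont}, the prior in Part (III) can be replaced by one with a positive continuous density. We do not know whether it can be a Beta distribution, or whether Part (III) holds for $k=3$. The records are part of the initial data: we do not claim that an optimal strategy started from empty records produces them.}
\end{remark}

\section{A criterion for the optimality of a dominated arm}\label{s:tools}

\subsection{Framework}\label{ss:frame}

Set
\[
\rho:=\sqrt\varepsilon,\qquad \gamma:=\frac{\varepsilon}{10},\qquad
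\beta:=2\exp\Big(-\frac1{320000\rho}\Big)+2\exp\Big(-\frac1{800\varepsilon}\Big),
\]
and let $\Phi$ be the standard normal distribution function. We fix $\varepsilon\leq10^{-3}$ so small that
\begin{equation}\label{e:eps}
\tfrac12-\Phi(-\sqrt2\,\varepsilon)\geq0.55\,\varepsilon\qquad\text{and}\qquad\beta\leq\gamma^2/20 .
\end{equation}
This is possible because $\sqrt2\,\Phi'(0)>0.56$ and $\beta=o(\varepsilon^2)$. Throughout this section, the first two priors are given by (\ref{e:priors}) and $n$ is sufficiently large, depending only on $\varepsilon$. Then $\log\kappa\leq5\eta$, so that
\begin{equation}\label{e:q}
|q(s)-\tfrac12|\leq\tfrac54\eta|s|\quad\text{for all }s,\qquad |q(s)-\tfrac12|\leq\varepsilon/100\quad\text{for }|s|\leq J .
\end{equation}

The \textit{loss} of a pull of arm $i$ is $h-\theta_i\geq0$. The loss of a strategy is the expected total loss of its pulls, namely $L(\sigma):=nh-V_n(\mathbf F,\sigma)$.

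Let $w_0(q,r):=2\eta r(1-q)$ be the expected loss of $r$ pulls of an arm with prior $G_q$. Let $w_1(q,q',r)$ be the least loss over $r$ pulls in the two-armed bandit $(G_q,G_{q'})$. Clearly $w_1(q,q',r)\leq w_0(q,r)$, and both functions are nondecreasing in $r$. Both are $2\eta r$-Lipschitz in $q$, because the loss of a fixed strategy is affine in $q\in[0,1]$ with values in $[0,2\eta r]$. Put
\[
A:=w_0(\tfrac12,n)=\eta n=\varepsilon\sqrt n,\qquad W:=\tfrac12A+\tfrac12w_1(\tfrac12,p,n).
\]
The number $W$ is the least loss of a player who uses only arms $1$ and $2$ and is told in advance the value of $I:=\mathbf 1(\theta_2\neq0)$.

\begin{definition}{\rm A strategy is \textit{cautious} if its first pull of arm $2$, if there is one, occurs when the current value of $S$ is at most $1-J$.}
\end{definition}

By the discussion following (\ref{e:priors}), every monotone strategy is cautious.

\subsection{Two technical lemmas}

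The first lemma measures the benefit of a second arm that is not defective.

\begin{lemma}\label{l:gain}
One has $W\leq(1-0.12\,\varepsilon)A$.
\end{lemma}

\begin{proof}
Let $r$ be an odd integer nearest to $n/2$. In the bandit $(G_{1/2},G_p)$, pull arm $1$ exactly $r$ times. For all remaining pulls, use arm $2$ if $S_r<0$ and arm $1$ otherwise. By symmetry $\P(S_r<0)=1/2$, so the loss of this strategy is
\[
A-2\eta(n-r)\,\E\big[p-\mathbf 1(\theta_1=h);\,S_r<0\big]
=A-\eta(n-r)\big\{p-\P(S_r<0\mid\theta_1=h)\big\}.
\]
By the central limit theorem, the last probability tends to $\Phi(-\sqrt2\,\varepsilon)$. By (\ref{e:eps}) and (\ref{e:q}), the expression in braces is at least $0.54\,\varepsilon-o(1)$. Hence $w_1(\frac12,p,n)\leq(1-0.24\,\varepsilon)A$ for large $n$.
\end{proof}

The second lemma bounds what a cautious strategy saves on the first two arms by using the outside arms.

\begin{lemma}\label{l:cautious}
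Condition on arbitrary values of $\theta_3,\ldots,\theta_k$. For a cautious strategy, let $N$ be the number of pulls of outside arms, let $\chi:=\min\{1,2N/n\}$, and let $L_{12}$ be the expected loss incurred on arms $1$ and $2$. Then
\begin{align}
L_{12}&\geq W-2\eta\,\E N,\label{e:first}\\
L_{12}&\geq W-(1-\gamma)A\,\E\chi-2A\beta .\label{e:second}
\end{align}
\end{lemma}

\begin{proof}
Under the conditioning, the outcomes of the outside arms act as a randomization independent of the parameters and outcomes of arms $1$ and $2$. Let $N_i$ be the total number of pulls of arm $i$, and let $Q:=q(S_{N_1})$. Let $Q'$ be the posterior probability of $h$ obtained from the prior $G_p$ and the $N_2$ observed outcomes of arm $2$. Define
\[
Y:=(1-I)\,w_0(Q,N)+I\,w_1(Q,Q',N).
\]
We first show that
\begin{equation}\label{e:complete}
W\leq L_{12}+\E Y .
\end{equation}
Given $I=1$, simulate the strategy, performing only its pulls of arms $1$ and $2$, and then play these two arms optimally for $N$ further pulls. This is a randomized strategy with $n$ pulls for $(G_{1/2},G_p)$. Therefore
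\[
w_1(\tfrac12,p,n)\leq\E\big[N_1(h-\theta_1)+N_2(h-\theta_2)+Y\mid I=1\big].
\]
Given $I=0$, each pull of arm $2$ has loss $h\geq2\eta$, so that
\[
A=\E\big[N_1(h-\theta_1)+w_0(Q,N_2+N)\mid I=0\big]\leq\E\big[N_1(h-\theta_1)+N_2h+Y\mid I=0\big].
\]
Averaging gives (\ref{e:complete}). Since
\begin{equation}\label{e:Y}
Y\leq2\eta N(1-Q)\leq2\eta N\leq2A,
\end{equation}
inequality (\ref{e:first}) follows.

To prove (\ref{e:second}), consider the event
\[
\Omega:=\Big\{\max_{j\leq\rho n}|S_j|\leq J-2\Big\}\cap\Big\{\max_{j\leq n}|S_j|\leq\frac{\sqrt n}{10\rho}\Big\}.
\]
Given $\theta_1$, the walk $S$ has drift $\pm2\eta$. The maximal inequality of Hoeffding [1963] gives
\[
\P\Big(\max_{j\leq r}|S_j|\geq2\eta r+t\Big)\leq2e^{-t^2/(2r)}.
\]
Taking $(r,t)=(\rho n,\sqrt n/400)$ and $(r,t)=(n,\sqrt n/(20\rho))$, we obtain $\P(\Omega^c)\leq\beta$. Hence $\E[Y;\Omega^c]\leq2A\beta$. We split $\Omega$ into two parts.

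\smallskip

\noindent\textit{The part where $N<(1-\rho)n$.} On $\Omega$ we have $|Q-\frac12|\leq\rho/8$ by (\ref{e:q}), so that $Y\leq\eta N(1+\rho/4)$ by (\ref{e:Y}). If $N\leq n/2$, this bound equals $\frac12(1+\rho/4)A\chi$. If $n/2<N<(1-\rho)n$, it is at most $(1-\rho)(1+\rho/4)A\chi$. In both cases $Y\leq(1-\gamma)A\chi$.

\smallskip

\noindent\textit{The part $\Omega':=\Omega\cap\{N\geq(1-\rho)n\}$.} Here $N_1\leq\rho n$, so the observed walk stays in $[2-J,J-2]$. As the strategy is cautious, it never pulls arm $2$. Thus $\Omega'\subset\{N_2=0\}$. Whether $\Omega'$ occurs, and the values of $Q$ and $N$ on it, can therefore be determined without the outcomes of arm $2$, and are jointly independent of $I$. On $\Omega'$ we also have $Q'=p$, $|Q-\frac12|\leq\varepsilon/100$ and $\chi=1$. The monotonicity and Lipschitz properties of $w_0$ and $w_1$, followed by Lemma \ref{l:gain}, yield
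\begin{align*}
\E[Y;\Omega']&=\E\big[\tfrac12w_0(Q,N)+\tfrac12w_1(Q,p,N);\,\Omega'\big]\\
&\leq(W+0.02\,\varepsilon A)\,\P(\Omega')\leq(1-\gamma)A\,\E[\chi;\Omega'].
\end{align*}
Adding the three contributions and using (\ref{e:complete}) proves (\ref{e:second}).
\end{proof}

\subsection{The criterion}

We now compare cautious strategies with one that examines arm $2$ at once.

\begin{proposition}\label{p:crit}
Suppose that the outside arms and the numbers $a,b$ have the following properties:
\begin{itemize}
\item[\rm(i)] every cautious strategy has loss at least $W-a$;
\item[\rm(ii)] some strategy $\sigma_0$ that never pulls arm $2$ has loss at most $A-b$.
\end{itemize}
Then every cautious strategy $\sigma$ satisfies
\begin{equation}\label{e:gap}
V_n(\mathbf F)-V_n(\mathbf F,\sigma)\geq\tfrac12b-a-4\log n .
\end{equation}
If the right-hand side is positive, there is a history of positive probability after which arm $2$ has not yet been pulled, the current value of $S$ is at least $2-J$, and arm $2$ is the only optimal arm.
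\end{proposition}

\begin{proof}
Pull arm $2$ exactly $M:=\lceil3\log n\rceil$ times. If a success is seen, follow an optimal strategy for $(G_{1/2},G_p)$ with horizon $n$, ignoring these $M$ outcomes. Otherwise follow $\sigma_0$. In both cases, stop when the $n$ pulls have been used; since losses are nonnegative, this truncation cannot increase the loss.

The first $M$ pulls contribute at most $M$. A success implies $I=1$, so the first continuation contributes at most $\frac12w_1(\frac12,p,n)$. On $\{I=0\}$, the second continuation contributes at most $\frac12(A-b)$. Finally, the event that $I=1$ and no success is seen has probability at most $(2/3)^M\leq1/n$, and contributes at most $1$. The total is at most $W-\frac12b+M+1$, which together with (i) gives (\ref{e:gap}).

If no history as in the last assertion existed, we could pull an optimal arm at every stage, and avoid a first pull of arm $2$ whenever $S\geq2-J$. This strategy would be both optimal and cautious, contrary to (\ref{e:gap}).
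\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

In both applications of Proposition \ref{p:crit}, the outside arms are calibrated so that exploring them pays if their success saves a loss of $A$, but does not pay if it saves only $(1-\gamma)A$.

\subsection{One uncertain outside arm: the lower bound in (I), and (II)}\label{ss:three}

Fix a constant $D>1$ so large that
\begin{equation}\label{e:D}
D-2\varepsilon>(1-\gamma^2)\frac{D^2+\log D}{D-1}.
\end{equation}
Let $d:=D/\sqrt n$, $\ell:=h-d$, and
\[
F_3:=(1-\pi)\delta_\ell+\pi\delta_h,\qquad\text{where}\quad\frac{\pi}{1-\pi}=\frac{1+\gamma}{2D\varepsilon}.
\]
Note that $\pi$ does not depend on $n$. We write $\E_\ell$ and $\E_h$ for expectations given $\theta_3=\ell$ and $\theta_3=h$, and set
\[
K:=\ell\log\frac\ell h+(1-\ell)\log\frac{1-\ell}{1-h}=\frac{2D^2+o(1)}{n}.
\]
Assume first that $k=3$.

\medskip

\noindent\textit{Condition (i).} Let $\sigma$ be cautious. Applying (\ref{e:first}) when $\theta_3=\ell$ and (\ref{e:second}) when $\theta_3=h$, we find
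\begin{equation}\label{e:low}
L(\sigma)\geq W-2\pi A\beta+(1-\pi)(d-2\eta)\,\E_\ell N-\pi(1-\gamma)A\,\E_h\chi .
\end{equation}
By the chain rule, the relative entropy of the law of the history under $\theta_3=\ell$, with respect to its law under $\theta_3=h$, equals $K\,\E_\ell N$. Jensen's inequality then gives $K\,\E_\ell N\geq\E_\ell g-\log\E_he^g$ for every bounded function $g$ of the history. Take $g:=\log\{1-(1-D^{-1})\chi\}$. By concavity, $g\geq-\chi\log D\geq-2n^{-1}N\log D$, while $\log\E_he^g\leq-(1-D^{-1})\E_h\chi$. Consequently,
\[
\E_h\chi\leq\frac D{D-1}\Big(K+\frac{2\log D}{n}\Big)\E_\ell N .
\]
After substitution in (\ref{e:low}), the coefficient of $\E_\ell N$ is
\[
\frac{1-\pi}{\sqrt n}\Big\{D-2\varepsilon-(1-\gamma^2)\frac{D^2+\log D}{D-1}+o(1)\Big\},
\]
which is positive for large $n$ by (\ref{e:D}). So (i) holds with
\[
a=2\pi A\beta=\frac{(1-\pi)\sqrt n}{D}(1+\gamma)\beta .
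\]

\noindent\textit{Condition (ii).} Let $\Lambda_j$ be the likelihood ratio of $h$ against $\ell$ for the first $j$ outcomes of arm $3$, and let $T:=\inf\{j:\Lambda_j\leq(1+\gamma)^{-1}\}$. The strategy $\sigma_0$ pulls arm $3$ until time $T\wedge n$, and arm $1$ afterwards. By Wald's identity,
\[
K\,\E_\ell(T\wedge n)=-\E_\ell\log\Lambda_{T\wedge n}\leq\log(1+\gamma)+\log\frac{1-\ell}{1-h}=\log(1+\gamma)+o(1).
\]
Moreover, $\P(T\leq n\mid\theta_3=h)=\E_\ell[\Lambda_T;T\leq n]\leq(1+\gamma)^{-1}$. Since $T$ is independent of $\theta_1$,
\[
L(\sigma_0)\leq(1-\pi)\big\{A+d\,\E_\ell(T\wedge n)\big\}+\frac{\pi A}{1+\gamma}.
\]
Now $\pi A/(1+\gamma)=(1-\pi)\sqrt n/(2D)$ and $d/K=(1+o(1))\sqrt n/(2D)$. Hence (ii) holds with
\[
b=\frac{(1-\pi)\sqrt n}{2D}\big\{\gamma-\log(1+\gamma)-o(1)\big\}.
\]

\noindent\textit{Conclusion.} Since $\gamma-\log(1+\gamma)\geq\gamma^2/3$, it follows from (\ref{e:eps}) that
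\[
\tfrac12b-a-4\log n\geq\frac{(1-\pi)\sqrt n}{D}\Big\{\frac{\gamma^2}{12}-\frac{(1+\gamma)\gamma^2}{20}-o(1)\Big\}\geq c\sqrt n
\]
for an absolute constant $c>0$ and all large $n$.

For $k>3$, take $F_4=\cdots=F_k=\delta_0$. Each pull of one of these arms adds $1$ to $N$ and at most $2/n$ to $\chi$. It therefore lowers the right-hand sides of (\ref{e:first}) and (\ref{e:second}) by at most $2\eta$, while its own loss is $h\geq2\eta$. Thus (\ref{e:low}) remains valid with $N$ and $\chi$ referring to arm $3$ alone, and the same $a$ and $b$ work. As monotone strategies are cautious, (\ref{e:gap}) proves the lower bound in (I).

For (II), take the history supplied by Proposition \ref{p:crit}. Let $s$ be the current value of $S$, and put $j:=s+J\geq2$. The first two posteriors are $G_{q(s)}$ and $F_2$. Define $\mu({\rm d}\theta)\propto(1-\theta)^{-(j-1)}F_2({\rm d}\theta)$, so that $\mu^{0,j-1}=F_2$. The measure $\mu^{1,0}$ has no atom at $0$, and its odds of $h$ against $m$ are $\kappa^{-J}\kappa^{j-1}\kappa=\kappa^s$. Hence $\mu^{1,0}=G_{q(s)}$. Taking the remaining horizon and the current posteriors of the outside arms, we obtain (II) with $f=j-1$.

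\subsection{Many outside arms: proof of (III)}\label{ss:many}

Let $B:=k-2$ be large, let $n:=B^4$, and give every outside arm the prior
\[
F:=(1-\pi)\delta_0+\pi\delta_h,\qquad\text{where now}\quad\pi:=\frac{1+\gamma}{A}.
\]

\noindent\textit{Condition (i).} Let $\sigma$ be cautious. Let $H$ be the event that some outside arm has parameter $h$, so that $\P(H)\leq B\pi$. Let $U$ be the event that a success is observed on an outside arm. Let $N_0$ be the number of outside pulls up to and including the first such success, with $N_0=N$ on $U^c$. Then $N=N_0$ on $H^c$, and $\chi\leq\mathbf 1_U+2N_0/n$ everywhere. Applying (\ref{e:first}) on $H^c$ and (\ref{e:second}) on $H$, we see that the expected loss on arms $1$ and $2$ is at least
\[
W-2\eta\,\E N_0-(1-\gamma)A\,\P(U)-2A\beta B\pi .
\]
Just before each pull counted by $N_0$, the chosen arm has parameter $h$ with conditional probability at most $\pi$. Therefore $\P(U)\leq\pi h\,\E N_0$, and the expected loss on the outside arms is at least $(1-\pi)h\,\E N_0$. Altogether,
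\[
L(\sigma)\geq W-2(1+\gamma)\beta B+\big\{(\gamma^2-\pi)h-2\eta\big\}\E N_0 .
\]
The expression in braces is positive for large $B$. By (\ref{e:eps}), condition (i) holds with $a=\gamma^2B/8$.

\medskip

\noindent\textit{Condition (ii).} Let $\sigma_0$ pull the outside arms once each until one succeeds, and then stay with that arm. If none succeeds, it uses arm $1$. Then
\[
L(\sigma_0)\leq Bh+(1-\pi h)^BA\leq A-\gamma Bh+\tfrac12A(B\pi h)^2\leq A-\tfrac12\gamma B+\varepsilon^{-1},
\]
where the last step uses $A=\varepsilon B^2$. So (ii) holds with $b=\gamma B/2-\varepsilon^{-1}$.

The right-hand side of (\ref{e:gap}) equals $(\gamma/4-\gamma^2/8)B-O(\log B)$, which is positive for large $B$. Fix such a $B$, and the history supplied by Proposition \ref{p:crit}. After that history, arm $2$ is the only optimal arm, and the posteriors are
\begin{equation}\label{e:state}
G_{q(s)},\quad F_2,\quad F^{s_3,f_3},\ \ldots,\ F^{s_k,f_k},
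\end{equation}
for some records $(s_i,f_i)$ of positive probability and some $s$ with $j:=s+J\geq2$.

\medskip

\noindent\textit{Passage to a common prior.} All of the above quantities are now fixed, and a new integer $r$ tends to infinity. For large $r$, the intermediate value theorem gives $z_r\in(0,1/r)$ such that
\begin{equation}\label{e:z}
(1-\pi)z_r(1-z_r)^r=\pi(1+\kappa^J)hm^r .
\end{equation}
Indeed, the left-hand side vanishes at $z_r=0$ and has order $1/r$ at $z_r=1/r$, whereas the right-hand side is exponentially small. Define the three-point prior
\[
\mu_r\propto(1-\pi)\delta_{z_r}+\pi\kappa^{J+1-r}\delta_m+\pi\delta_h .
\]
Then $\mu_r\to F$ weakly, and hence $\mu_r^{s_i,f_i}\to F^{s_i,f_i}$ for $i\geq3$.

After the record $(1,r)$, the unnormalized weights of $m$ and $h$ are $\pi\kappa^Jhm^r$ and $\pi hm^r$. By (\ref{e:z}),
\[
\mu_r^{1,r}=\tfrac12\delta_{z_r}+\tfrac12G_p\longrightarrow F_2 .
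\]
Passing from $(1,r)$ to $(2,r-j+1)$ multiplies the weights by $\theta(1-\theta)^{-(j-1)}$. The weight of $z_r$ then tends to zero, and the odds of $h$ against $m$ are multiplied by $\kappa^j$. Thus $\mu_r^{2,r-j+1}\to G_{q(s)}$.

With $(s_1,f_1):=(2,r-j+1)$ and $(s_2,f_2):=(1,r)$, all the posteriors $\mu_r^{s_i,f_i}$ converge to those in (\ref{e:state}). By Remark \ref{r:cont}, arm $2$ is the only optimal arm for large $r$. Since $j\geq2$, these records satisfy (\ref{e:records}), and (III) follows.

\subsection{The upper bound in (I)}\label{ss:upper}

Let $F_1,\ldots,F_k$ be arbitrary, and put $\tau:=n^{-1/2}$. For a probability measure $G$ on $[0,1]$, let $\bar G$ be its mean and $\nu(G)$ its fourth central moment, and define
\[
u(G):=\min\Big\{u\in\mathbb R:\int(\theta-u)^+G({\rm d}\theta)\leq\tau\Big\}.
\]
Since $(y-x)^+\leq y^4/x^3$ for $x>0$, we have
\begin{equation}\label{e:u}
u(G)\leq\bar G+\{\nu(G)/\tau\}^{1/3}.
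\end{equation}
Let $\sigma$ always pull an arm whose posterior maximizes $u$, breaking ties in favour of the largest posterior mean. If $G'\geq_{\rm lr}G$ and $G'\neq G$, then $u(G')\geq u(G)$ and the mean of $G'$ is strictly larger than that of $G$. So $\sigma$ is monotone.

Let $u_1,\ldots,u_k$ be the values of $u$ just before time $t$. Then $\max_i\theta_i\leq u_{a_t}+\sum_i(\theta_i-u_i)^+$. Take conditional expectations, apply (\ref{e:u}) and sum over $t$. Writing $\nu_{i,j}$ for the fourth central moment of the posterior of arm $i$ after its first $j$ outcomes, we obtain
\begin{equation}\label{e:up}
V_n(\mathbf F)-V_n(\mathbf F,\sigma)\leq\sum_{t=1}^n\E\big(\max_i\theta_i-\theta_{a_t}\big)\leq nk\tau+\tau^{-1/3}\sum_{i=1}^k\sum_{j=0}^{n-1}(\E\nu_{i,j})^{1/3}.
\end{equation}
Here $\nu_{i,0}\leq1$. For $j\geq1$, let $\bar\xi_{i,j}$ be the average of the first $j$ outcomes of arm $i$. The inequalities of Minkowski and Jensen give
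\[
\E\nu_{i,j}=\E\big(\theta_i-\E[\theta_i\mid\xi_{i,1},\ldots,\xi_{i,j}]\big)^4\leq16\,\E(\theta_i-\bar\xi_{i,j})^4\leq\frac3{j^2},
\]
because the fourth central moment of a binomial variable with $j$ trials is at most $3j^2/16$. Each inner sum in (\ref{e:up}) is therefore at most $1+3^{4/3}n^{1/3}\leq6n^{1/3}$. The right-hand side of (\ref{e:up}) is thus at most $7k\sqrt n$, which completes the proof of Theorem \ref{t:main}.

\end{document}
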